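\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage[british]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{lecc}{List edge-colouring conjecture}
\newtheorem*{tcc}{Total colouring conjecture}

\newcommand{\sm}{\setminus}
\newcommand{\ch}{\mathrm{ch}}

\title{Short proofs for list edge-colouring and total colouring
in graphs of low treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bruhn, Lang and Stein showed that a graph of treewidth $k$ and maximum degree
$\Delta$ has list chromatic index $\Delta$ if $\Delta\geq (k+3)^2/2$, and total
chromatic number $\Delta+1$ if $k\geq 3$ and $\Delta\geq 3k-3$. We give short
proofs of both theorems that quote nothing beyond K\"onig's edge-colouring
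theorem. As a by-product, the first bound drops to $O(k\log k)$.
\end{abstract}

\section{Introduction}

This note is about two variants of edge-colouring. In the first, every edge has
to take its colour from a list of its own. The \emph{list chromatic index}
$\ch'(G)$ is the least $D$ such that all lists of size $D$ admit a proper
edge-colouring of $G$. In the second, the vertices are coloured along with the
edges, and adjacent or incident elements have to differ in colour. The least
number of colours needed is the \emph{total chromatic number} $\chi''(G)$.

A vertex of maximum degree forces $\ch'(G)\geq\Delta(G)$ and
$\chi''(G)\geq\Delta(G)+1$. Two old conjectures predict that the truth is never
far away; see~\cite{JT} for their history.

\begin{lecc}
Every graph $G$ satisfies $\ch'(G)=\chi'(G)$.
\end{lecc}

\begin{tcc}
Every graph $G$ satisfies $\chi''(G)\leq\Delta(G)+2$.
\end{tcc}

Galvin~\cite{Galvin} settled the first conjecture for bipartite graphs. Meeks and
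Scott~\cite{MS} proved that both lower bounds are attained if $G$ has treewidth
$k$ and $\Delta(G)\geq(k+2)2^{k+2}$. They also note that a quadratic bound can be
derived from work of Borodin, Kostochka and Woodall~\cite{BKW}. For total
colouring, Isobe, Zhou and Nishizeki~\cite{IZN} showed that $\Delta(G)\geq 4k+3$
suffices, even if $G$ is merely $k$-degenerate. Our aim is to reprove the
following two results of Bruhn, Lang and Stein.

\begin{theorem}[\cite{BLS}]\label{thm:list}
If $G$ has treewidth $k$ and $\Delta(G)\geq(k+3)^2/2$, then $\ch'(G)=\Delta(G)$.
\end{theorem}

\begin{theorem}[\cite{BLS}]\label{thm:total}
If $G$ has treewidth $k\geq 3$ and $\Delta(G)\geq 3k-3$, then
$\chi''(G)=\Delta(G)+1$.
\end{theorem}

We keep the plan of~\cite{MS,BLS}, which is to recolour around a set of
low-degree vertices that attaches to few other vertices. Each of its three parts
becomes simpler.
\begin{itemize}
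\item The structural lemma of~\cite{BLS} assumes a lower bound on the degree sum
of every edge, and this has to be verified for each colouring problem. Ours has no
hypothesis on degrees.
\item The proof of Theorem~\ref{thm:list} in~\cite{BLS} rests on the theorem
of~\cite{BKW} that a bipartite graph is colourable whenever each edge $uw$ has a
list of size $\max\{\deg(u),\deg(w)\}$. We do without this theorem. One
application of K\"onig's theorem provides all that Galvin's original argument
needs.
\item In the proof of Theorem~\ref{thm:total} in~\cite{BLS}, most of the work goes
into a chain of claims that lowers $3k-1$ to $3k-3$. We replace all claims of that
proof by a single count, applied to two colourings.
\end{itemize}

Section~\ref{sec:structure} contains the structural lemma.
Theorem~\ref{thm:list} is proved in Section~\ref{sec:list}, and
Theorem~\ref{thm:total} in Section~\ref{sec:total}. Section~\ref{sec:list} closes
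with a near-linear bound, which neither proof needs.

\section{A structural lemma}\label{sec:structure}

Graphs are finite and simple, and our notation is that of~\cite{Diestel}. A graph
$G$ has \emph{treewidth at most $k$} if there are a tree $T$ and \emph{bags}
$V_t\subseteq V(G)$, $t\in V(T)$, of size at most $k+1$, such that the ends of each
edge share a bag and, for each vertex $v$, the nodes $t$ with $v\in V_t$ form a
non-empty subtree of $T$. This property passes to subgraphs.

Versions of the next lemma with degree assumptions appear
in~\cite{MS,BLS,HLLM}.

\begin{lemma}\label{lem:structure}
Let $G$ have treewidth at most $k$ and at least one edge. Then there are a vertex
$x$ and disjoint sets $U,W\subseteq V(G)\sm\{x\}$ such that
\begin{enumerate}[\rm (a)]
\item $|U|\leq k$ and $\emptyset\neq W\subseteq N(x)\subseteq U\cup W$; and
\item $\deg(w)\leq k$ and $N(w)\subseteq U\cup\{x\}$ for every $w\in W$.
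\end{enumerate}
\end{lemma}

\begin{proof}
Root $T$, and let $t_v$ be the node nearest to the root whose bag contains $v$.
Order the vertices $v$ of $G$ by non-increasing depth of $t_v$. Call $y$ a
\emph{successor} of $v$ if $y$ comes after $v$ and shares a bag $V_t$ with it. In
that case $t_v$ lies on the path from $t$ to $t_y$, so $y\in V_{t_v}$. Hence $v$
has at most $k$ successors, and they all lie in one bag.

Let $x$ be the first vertex that has an earlier neighbour. Let $W$ be the set of
its earlier neighbours and $U$ the set of its successors. Then (a) holds. By the
choice of $x$, all neighbours of a vertex $w\in W$ are successors of $w$. So
$\deg(w)\leq k$, and every neighbour $y\neq x$ of $w$ shares a bag with $x$. As $y$
has the earlier neighbour $w$, it comes after $x$. Thus $y\in U$.
\end{proof}

\section{List edge-colouring}\label{sec:list}

Suppose that each vertex of a graph puts its incident edges in a linear order of
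preference. We say that an edge $f$ \emph{beats} an edge $e$ if they have a common
end that prefers $f$ to $e$. The following lemma is Galvin's. It combines the
stable matchings of Gale and Shapley~\cite{GS} with a colouring procedure of
Bondy, Boppana and Siegel (see~\cite{AT}). We give the short proof in full.

\begin{lemma}[Galvin~\cite{Galvin}]\label{lem:galvin}
Let $H$ be a bipartite graph with preferences and with a list $L(e)$ on each edge
$e$. If every edge $e$ is beaten by fewer than $|L(e)|$ edges, then $H$ has a
proper edge-colouring from these lists.
\end{lemma}

\begin{proof}
We first show by induction that every $F\subseteq E(H)$ contains a matching $M$
such that each edge of $F\sm M$ is beaten by an edge of $M$. Let each vertex in the
first class of $H$ choose its favourite edge of $F$, if it has one. If the chosen
edges form a matching, take this as $M$. Otherwise some vertex $w$ of the second
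class lies on two chosen edges $e$ and $f$, and prefers $f$, say. Take the matching
$M$ for $F\sm\{e\}$. It contains $f$ or an edge that beats $f$, and $f$ can only be
beaten at $w$. Either way, an edge of $M$ beats $e$.

Now let $F$ be the set of edges whose lists contain a given colour. Use that colour
on $M$, delete $M$, and remove the colour from all lists. Every edge that loses a
colour also loses an edge that beats it, so we may repeat this until no edge is
left.
\end{proof}

The count that produces the set $C$ below is taken from~\cite{BLS}, and the idea of
numbering the edges at $u$ from $1$ to $d(u)$ goes back to~\cite{BKW}.

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Fix $k\geq 1$ and an integer $D\geq\binom{k+1}{2}+2k-1$; this bound is smaller than
$(k+3)^2/2$. We show by induction on the number of edges that every graph $G$ of
treewidth at most $k$ with $\Delta(G)\leq D$ can be edge-coloured from any lists of
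size $D$. We may assume that $G$ has an edge. Take $x,U,W$ from
Lemma~\ref{lem:structure}.

If $\deg(x)\leq D-k+1$, then an edge $xw$ with $w\in W$ is adjacent to at most
$D-1$ edges, and any colouring of $G-xw$ extends to it. So we may assume that
\[
|W|\geq \deg(x)-k\geq D-2k+2>\binom{k+1}{2}\geq\binom{|N(W)|}{2}.
\]
Choose a minimal set $C\subseteq W$ with $|C|>\binom{|N(C)|}{2}$, and put
$m=|N(C)|$. Note that $C\neq\emptyset$. The edges at $C$ form a bipartite graph $H$
with classes $N(C)$ and $C$. Write $d(u)$ for the degree of $u\in N(C)$ in $H$.
Minimality gives $|C\sm N(u)|\leq\binom{m-1}{2}$, and therefore $d(u)\geq m$.

Colour $G-C$ by induction. Each edge $uw$ of $H$, with $w\in C$, retains at least
$D-(\deg(u)-d(u))\geq d(u)$ colours. By Lemma~\ref{lem:galvin}, it remains to find
preferences in $H$ such that
\begin{equation}\label{eq:goal}
\text{every edge $uw$ with $w\in C$ is beaten by fewer than $d(u)$ edges.}
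\end{equation}

Mark $m$ edges of $H$ at each $u\in N(C)$. The marked edges form a bipartite graph
of maximum degree $m$. By K\"onig's theorem (see~\cite{Diestel}), we can number
them with $1,\dots,m$ so that adjacent edges receive different numbers. Number the
unmarked edges at each $u\in N(C)$ with $m+1,\dots,d(u)$. Let the vertices of
$N(C)$ prefer large numbers and those of $C$ small numbers, breaking ties
arbitrarily.

An edge $uw$ with number $j$ is beaten by $d(u)-j$ edges at $u$. It is beaten by at
most $j-1$ edges at $w$: for $j\leq m$ because no number up to $m$ is repeated at
$w$, and for $j>m$ because $\deg(w)\leq m$. This proves~\eqref{eq:goal}.
\end{proof}

Bruhn, Lang and Stein suggest that a finer use of Galvin's method might lower their
quadratic bound. Working directly with Lemma~\ref{lem:galvin} does achieve this,
and it only requires the graph to be sparse. The best earlier result of this kind
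that we know of allows average degree about $\sqrt{2D}$~\cite{BKW,Woodall}.

\begin{proposition}\label{prop:sparse}
Let $D$ be a positive integer. If $\Delta(G)\leq D$ and every subgraph of $G$ has
average degree at most $D/(8\ln D+10)$, then $\ch'(G)\leq D$.
\end{proposition}

\begin{proof}
Let $G$ be a minimal counterexample, and put $h(n)=\sum_{i=1}^n 1/i$. Every edge is
adjacent to at least $D$ others, so the set $W$ of vertices of degree at most $D/2$
is stable. Let $B=V(G)\sm W$. Since $h(D)\leq\ln D+1$, the bound on the average
degree yields $|W|>4h(D)|B|$. Hence there is a minimal set $C\subseteq W$ with
\[
|C|>4\sum_{u\in B}h(|N(u)\cap C|),
\]
and it is non-empty. Define $H$ and $d(u)$ as before; again it suffices to
achieve~\eqref{eq:goal}. Comparing $C$ with $C\sm\{w\}$, we find that
$\sum_{u\in N(w)}4/d(u)<1$ for every $w\in C$.

For $t\in\{1,2,4,\dots\}$, give each edge $uw$ of $H$ the weight
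$\min\{1,4t/d(u)\}$. The weights sum to $\min\{d(u),4t\}$ at $u\in N(C)$, and to
less than $t$ at $w\in C$. By the integrality theorem for flows, some
$F_t\subseteq E(H)$ has exactly $\min\{d(u),4t\}$ edges at each $u$ and at most $t$
edges at each $w$. Number each edge with the least $t$ for which it lies in $F_t$,
and derive preferences from the numbers as before.

An edge $uw$ with number $t$ is beaten by at most $(1+2+4+\dots+t)-1=2t-2$ edges at
$w$. This gives~\eqref{eq:goal} if $t=1$. If $t>1$, then $uw\notin F_{t/2}$, so
$F_{t/2}$ has $2t$ edges at $u$, none of which beats $uw$. At most $d(u)-1-2t$
edges then beat $uw$ at $u$, and~\eqref{eq:goal} follows.
\end{proof}

Graphs of treewidth at most $k$ have average degree at most $2k$. So for $k\geq 2$
the bound in Theorem~\ref{thm:list} may be replaced by $ck\ln k$, where $c$ is an
absolute constant.

\section{Total colouring}\label{sec:total}

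We now prove Theorem~\ref{thm:total}. Counting the occurrences of a colour missing
at $x$ is an idea of~\cite{BLS}, and so is the final exchange of colours. What
shortens the proof is that the vertex $x$ enters the count just as an edge does,
and that the count is used twice.

Fix $k\geq 3$ and an integer $D\geq 3k-3$. Suppose that some graph $G$ of treewidth
at most $k$ with $\Delta(G)\leq D$ has no total colouring with $D+1$ colours.
Choose $G$ with as few edges as possible, and take $x,U,W$ from
Lemma~\ref{lem:structure}.

A vertex of $W$ is adjacent or incident to at most $2k\leq D$ elements, so the
vertices of $W$ can always be coloured last. We leave them uncoloured throughout.
For $w\in W$, a \emph{$w$-colouring} is a proper colouring, with $D+1$ colours, of
all vertices outside $W$ and all edges except $xw$. One exists by the minimality of
$G$. A colour is \emph{missing} at a vertex if it appears neither on the vertex nor
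on an incident edge. In a $w$-colouring some colour is missing at $x$, but
\begin{equation}\label{eq:missing}
\text{no colour is missing at both $x$ and $w$,}
\end{equation}
since we could give such a colour to $xw$ and complete the colouring of $G$.

\begin{claim}\label{claim:count}
Let $w\in W$, consider any $w$-colouring, and let $\alpha$ be missing at $x$. Then
\begin{enumerate}[\rm (a)]
\item every $u\in U$ is joined to $x$ by an edge whose colour is missing at $w$;
and
\item there are $v\in W\sm\{w\}$ and $u\in U$ such that the colour of $xv$ is
missing at $w$ and $uv$ is an edge of colour $\alpha$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $M$ be the set of colours missing at $w$, so that
$|M|\geq D+1-(k-1)\geq 2k-1$. By~\eqref{eq:missing}, each colour of $M$ appears on
$x$, on an edge from $x$ to $W$, or on an edge from $x$ to $U$. Let $Z$ consist of
the edge $xw$ and the elements of the first two kinds whose colours lie in $M$.

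No element of $Z$ can be given the colour $\alpha$ without a conflict. For $xw$
this is~\eqref{eq:missing}, and any other element would leave its old colour
missing at both $x$ and $w$. Since $\alpha$ is missing at $x$, every edge $xv\in Z$
must therefore meet an edge $vu$ of colour $\alpha$ with $u\in U$; and if $x\in Z$,
then some $u\in U$ has colour $\alpha$ itself. As $\alpha$ appears at most once at
each $u$, we obtain $|Z|\leq|U|\leq k$. Consequently
\[
2k-1\leq|M|\leq(|Z|-1)+|U|\leq 2k-1.
\]
Equality in the middle is (a). Moreover $|Z|=k\geq 3$, so $Z$ has an element other
than $x$ and $xw$, which gives (b).
\end{proof}

Take a $w$-colouring, a colour $\alpha$ missing at $x$, and $v,u$ as in
Claim~\ref{claim:count}(b). By~(a), the edge $ux$ exists and its colour $\beta$ is
missing at $w$.

The colour $\beta$ is missing at $v$ as well. Indeed, moving the colour of $xv$ to
$xw$ produces a $v$-colouring, and (a) shows that $\beta$ is missing at $v$ in that
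colouring. The colour we moved is not $\beta$, because $xv$ is adjacent to $ux$.

In the original colouring we may thus exchange the colours $\beta$ and $\alpha$ of
the edges $ux$ and $uv$. The result is a $w$-colouring in which $\beta$ is missing
at both $x$ and $w$. This contradicts~\eqref{eq:missing} and proves
Theorem~\ref{thm:total}.\qed

\end{document}
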